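# Rigorous Bounds on the Correlation Length and Correlation Time at the Roll to Spiral-Defect-Chaos Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the statistically stationary states of the generalized Swift-Hohenberg model of Rayleigh-Bénard convection in periodic cells of arbitrary size. Using no closure or scaling assumption, we prove that the correlation length and the convective current of every state obey $(\epsilon-J)^{-1/2}\le\xi_2\le C/J$, with $C$ independent of the cell. Hence $\xi_2$ diverges at the onset of convection and cannot diverge at the transition from rolls to spiral-defect chaos. When $J\sim\epsilon$ its exponent lies in $[1/2,1]$, and every value in this interval is attained by exact solutions. We also prove that the vorticity current is $O(\epsilon^{14/5})$ and that the correlation time grows at least like $\epsilon^{-7/5}$, which excludes a mean-field time scale. Finally we show that a finite $\xi_2$ does not determine the order of a transition.

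## I. Introduction

Large systems driven out of equilibrium often remain disordered in both space and time [1]. Such states are described by correlation lengths, correlation times and other global averages. Most of what is known about these averages comes from fits over a limited range of parameters and system sizes.

A standard example is spiral-defect chaos (SDC) in Rayleigh-Bénard convection [2]. Let $\epsilon$ be the reduced Rayleigh number, so that convection starts at $\epsilon=0$. In a wide layer with Prandtl number near one, parallel rolls give way to SDC above some $\epsilon_T>0$. The generalized Swift-Hohenberg (GSH) model produces similar patterns [3]. A basic question is whether the scales of SDC diverge at $0$ or at $\epsilon_T$.

Li, Xi and Gunton [4] examined this question in the GSH model. They compared simulations with a theory [5] built on a random phase approximation and a scaling form for the structure factor. They concluded that the correlation length $\xi_2$ diverges at $\epsilon=0$ and not at $\epsilon_T$, and that the transition is first order. They stressed that their data alone could not separate the two possibilities for $\xi_2$, so the choice rested on the approximate theory.

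The experiments point in different directions. Morris *et al.* [2,6] found $\xi_2\sim\epsilon^{-0.43}$. Their correlation time was compatible either with a mean-field divergence at $\epsilon_T$ or with a divergence at $0$ with an exponent of about $1.4$. They noted that these power laws lacked a theory. Cakmur *et al.* [7] reported a length diverging at $\epsilon_T$.

Later work demonstrated the bistability of rolls and SDC [8], showed that SDC stops when the mean flow is removed [9], and found that its persistence in the GSH model depends on the mean-flow parameters [10]. The closest rigorous work we know is by Melbourne, Rademacher, Rink and Zelik [11]. For the planar equation without mean flow, they proved that the attractor shrinks uniformly to zero as $\epsilon\to0$, with no rate. We know of no earlier size-independent proof of an upper bound on $\xi_2$, or of a correlation time longer than the mean-field one.

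In this paper we prove both, for every statistically stationary state and every mean-flow strength. Section II states the results, and Sec. III applies them to the scenarios of Ref. [4]. Section IV contains the proofs. Section V compares them with earlier findings and says what remains open.

## II. Theoretical Results

The GSH model [12], in the scaling of Ref. [4], is
$$\partial_t\psi+g_m\mathbf U\cdot\nabla\psi=(\epsilon-L^2)\psi-\psi^3,\qquad L=\nabla^2+1,\tag{1}$$
$$[\partial_t-\sigma(\nabla^2-c^2)]\nabla^2\zeta=\mathbf e_z\cdot[\nabla(\nabla^2\psi)\times\nabla\psi],\tag{2}$$
with $\mathbf U=\nabla\zeta\times\mathbf e_z$. We take $\psi$ and $\zeta$ periodic, with a cell of any size and shape.

We fix $g_m,\sigma,c>0$ and $\epsilon_1<1$, and let $0<\epsilon\le\epsilon_1$. This covers the values $g_m=50$, $\sigma=1$, $c^2=2$, $\epsilon\le0.8$ of Ref. [4]. We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $g_m,\sigma,c,\epsilon_1$ and on the order of a derivative, but **not on $\epsilon$, the cell or the solution**. We write $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$.

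A *complete solution* is one that is defined for all real $t$ and is bounded together with its derivatives. A *state* is a probability distribution on complete solutions that is invariant under time shifts and is not concentrated on $\psi=0$. In a fixed cell, the estimates of Sec. IV(a) without cutoffs keep every trajectory bounded. By the Krylov-Bogolyubov construction, every nonzero limit of long-time averages is therefore a state, whether the motion is steady, periodic or chaotic.

An overbar denotes the average over the cell and the state, and $\|f\|=(\overline{|f|^2})^{1/2}$. The convective current, vorticity current and peak amplitude are
$$J=\|\psi\|^2,\qquad \Omega=\|\nabla^2\zeta\|^2,\qquad M=\operatorname{ess\,sup}|\psi| .\tag{3}$$
Let $\langle\cdot\rangle_k$ be the average with respect to the normalized mean power spectrum of $\psi$, with $k=|\mathbf k|$. The correlation length and time are the inverse spectral widths
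$$\xi_2=[\langle k^2\rangle_k-\langle k\rangle_k^2]^{-1/2},\qquad \tau=\|\psi\|/\|\partial_t\psi\| .\tag{4}$$
Since $\|\psi(t)-\psi(0)\|\le|t|\,\|\partial_t\psi\|$, the normalized autocorrelation in time is at least $1-t^2/2\tau^2$. A lower bound on $\tau$ thus also bounds the time it takes to fall by half.

**Theorem 1.** *Every state satisfies*
$$J\ \le\ \epsilon-\langle(1-k^2)^2\rangle_k\ \lesssim\ \xi_2^{-1}\ \le\ (\epsilon-J)^{1/2}.\tag{5}$$

The outer inequalities follow from the balance equation for $J$, which appears in Ref. [5]. The middle one is the new statement: the cubic term always broadens the spectrum, and neither time dependence nor mean flow can cancel this. A restriction on $\epsilon$ is necessary, because for $\epsilon>1$ the uniform state $\psi=\sqrt{\epsilon-1}$ has $\xi_2=\infty$.

**Theorem 2.** *Every state satisfies $M\lesssim\epsilon^{1/4}$ and*
$$\Omega\lesssim J\,\min\{M^2\xi_2^{-2},\ \epsilon^{9/5}\},\tag{6}$$
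$$\tau^{-1}\lesssim\min\{\epsilon^{1/2}M\xi_2^{-1},\ \epsilon^{7/5}\}.\tag{7}$$

**Theorem 3.** *For each $\nu\in[1/2,1]$ and all small $\epsilon$, some rectangular cell carries a steady state with $J\asymp M^2\asymp\epsilon$ and $\xi_2\asymp\epsilon^{-\nu}$. If $\nu<1$, this state has $\Omega\asymp\epsilon^{2+2\nu}$.*

Thus both bounds on $\xi_2$, and the first bound in Eq. (6), are optimal up to constants.

## III. Possible Scenarios

Reference [4] wrote $\xi_2\sim\tilde\epsilon^{-\nu}$ and considered two choices of the scaling field $\tilde\epsilon$. Our constants do not depend on the cell, so what follows also holds if the infinite-size limit is taken first.

(A) $\tilde\epsilon=\epsilon$. By Eq. (5), $\xi_2$ diverges along every family of states that extends to $\epsilon=0$. Suppose that $J\sim\epsilon^\mu$, $\Omega\sim\epsilon^\lambda$ and $\tau\sim\epsilon^{-\gamma}$. Then $\mu\ge1$ and $1/2\le\nu\le\mu$. For the observed value $\mu=1$, the theorems give
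$$\tfrac12\le\nu\le1,\qquad \lambda\ge\max\{\tfrac{14}5,\ \tfrac32+2\nu\},\qquad \gamma\ge\max\{\tfrac75,\ \tfrac34+\nu\}.\tag{8}$$
The mean-field value $\nu=1/2$ is allowed, but the mean-field value $\gamma=1$ is not.

If the family also satisfies $M\lesssim\epsilon^{1/2}$, then
$$\lambda\ge2+2\nu\ge3,\qquad \gamma\ge1+\nu\ge\tfrac32 .\tag{9}$$
The first of these is the random-phase relation $\lambda=2+2\nu$ of Refs. [4,5], as an inequality. Equation (9) needs this extra hypothesis on $M$, and Eq. (8) does not.

(B) $\tilde\epsilon=\epsilon-\epsilon_T$. In this scenario $\xi_2\to\infty$ while $J$ tends to a positive limit. That contradicts $\xi_2J\lesssim1$. Scenario (B) is therefore impossible for every $\epsilon_T\in(0,1)$. Logarithmic or slower divergences are excluded as well.

## IV. Analytical Estimates and Exact Solutions

We put $v=L\psi$ and $\phi=\partial_t\psi$. Ordinary spatial $L^p$ norms are written $|f|_p$. Let $P$ be the projection onto divergence-free fields. Equation (2) is equivalent to
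$$[\partial_t+\sigma(c^2-\nabla^2)]\mathbf U=-P(v\nabla\psi),\tag{10}$$
and any multiple of $\psi$ may be added to $v$ here. Also
$$v\nabla\psi=\nabla\cdot T,\qquad T=\nabla\psi\otimes\nabla\psi+\tfrac12(\psi^2-|\nabla\psi|^2)I .$$
Regarding a complete solution as a function on the plane, we have
$$\mathbf U(t)=\int_0^\infty e^{-\sigma c^2s}K_s*T(t-s)\,ds,\qquad |K_s(\mathbf r)|\lesssim(\sqrt s+|\mathbf r|)^{-3}.\tag{11}$$
Here $K_s$ is the kernel of $-e^{\sigma s\nabla^2}P\nabla\cdot$, and its bound is the standard Oseen estimate [13]. The multiple of $I$ in $T$ contributes nothing to Eq. (11).

**(a) Regularity independent of the cell.** We first show that every complete solution satisfies, for each $n\ge0$,
$$|\nabla^n\psi|+|\nabla^n\mathbf U|\lesssim1,\qquad |\nabla^n\psi(\mathbf r,t)|\lesssim\int e^{-|\mathbf r-\mathbf r'|}|\psi(\mathbf r',t-1)|\,d\mathbf r'.\tag{12}$$
We use weighted energies as in Ref. [11]. The idea of first choosing the width of the weight according to the solution is from Ref. [14].

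Let $\rho=\exp[-(1+|\mathbf r-\mathbf r_0|^2/\ell^2)^{1/2}]$, so that $|\nabla^n\rho|\lesssim\ell^{-n}\rho$. For $\ell$ above a fixed constant, integration by parts gives
$$\int\rho(|\nabla f|^2+|\nabla\nabla f|^2)\lesssim\int\rho(f^2+|Lf|^2).$$
Equation (1) gives
$$\frac d{dt}\int\rho\psi^2=2\int\rho(\epsilon\psi^2-v^2-\psi^4)-2\int v(2\nabla\rho\cdot\nabla\psi+\psi\nabla^2\rho)+g_m\int\psi^2\mathbf U\cdot\nabla\rho .$$
By Young's inequality, for any $\alpha\ge\epsilon+\ell^{-2}$,
$$\frac d{dt}\int\rho\psi^2+\int\rho(\alpha\psi^2+v^2+\psi^4)\lesssim\alpha^2\ell^2+\ell^{-2}\int\rho|\mathbf U|^2 .\tag{13}$$

Let $Z(\ell)$ be the supremum, over times $t$ and disks $B$ of radius $\ell$, of
$$\int_B\psi^2(t)+\int_t^{t+1}\!\!\int_B(|\nabla\psi|^2+|\nabla\nabla\psi|^2+\psi^4).$$
The Gagliardo-Nirenberg inequality $|\nabla\psi|_{8/3}^2\lesssim|\psi|_4|\psi|_{H^2}$ on $B$ shows that $\nabla\psi\otimes\nabla\psi$ has norm $\lesssim Z^{3/4}$ in $L^{4/3}(B\times[t,t+1])$.

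To estimate $\mathbf U$ in $L^2(B\times[t,t+1])$, split $K_s$ at $|\mathbf r|=\ell$. Since $|K_s|_{4/3}\lesssim s^{-3/4}$, Young's convolution inequality in space and the Hardy-Littlewood-Sobolev inequality in time bound the near part by $CZ^{3/4}$. Summing over distant disks bounds the far part pointwise by $C\ell^{-5/2}Z^{3/4}$. So the norm of $\mathbf U$ is $\lesssim Z^{3/4}$.

Equation (13) with $\alpha=2$ now gives, for $z=Z/\ell^2$,
$$z\le C_0+C_0\ell^{-1}z^{3/2}.$$
For a given solution $z$ is bounded, so $z\le2C_0$ when $\ell$ is large enough. If $z(2\ell)\le2C_0$, then $z(\ell)\le8C_0$. The inequality improves this to $z(\ell)\le2C_0$ as long as $\ell\ge2C_0(8C_0)^{1/2}$. Halving repeatedly, we reach a radius that does not depend on the solution. Hence, on all unit cylinders, $\psi$ is uniformly bounded in $L^\infty_tL^2\cap L^2_tH^2$ and $\mathbf U$ in $L^2_tL^2$.

Next let $w=\chi\psi$, with $\chi$ a smooth cutoff of unit size. Then
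$$\partial_tw+\nabla^4w=-g_m\mathbf U\cdot\nabla w+g_m\psi\,\mathbf U\cdot\nabla\chi-\chi\psi^3+Q\psi,$$
where $Q$ is a linear differential operator of order three. Multiply by $-\nabla^2w$ and integrate. With norms taken on a fixed disk containing the support of $\chi$, the first two terms on the right contribute at most constants times
$$|\mathbf U|_2|\nabla w|_2|\nabla^3w|_2\quad\text{and}\quad|\mathbf U|_2|\psi|_{H^2}^{1/2}|\nabla w|_2^{1/2}|\nabla^3w|_2^{1/2}.$$
The last two terms have $H^{-1}$ norm $\lesssim|\psi|_{H^2}$. Thus $y=1+|\nabla w|_2^2$ obeys
$$\dot y+|\nabla^3w|_2^2\lesssim(1+|\mathbf U|_2^2+|\psi|_{H^2}^2)\,y .$$
Both $y$ and its coefficient have bounded integrals over unit time intervals. Gronwall's inequality therefore bounds $\psi$ locally in $L^\infty_tH^1\cap L^2_tH^3$.

It follows that $\nabla\psi\otimes\nabla\psi$ is locally bounded in $L^4_tL^2$. Since $|K_s|_1\lesssim s^{-1/2}$, $\mathbf U$ is locally bounded in $L^\infty_tL^2$. The nonlinear terms of Eq. (1) are then locally bounded in $L^\infty_tL^1$. For $s\le1$, $e^{-sL^2}$ maps uniformly local $L^1$ into $W^{1,\infty}$ with norm $\lesssim s^{-3/4}$. Duhamel's formula thus bounds $\psi$ and $\nabla\psi$.

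Alternating Eq. (11) with Duhamel's formula bounds all higher derivatives, which is the first part of Eq. (12). Now $\psi$ solves a linear fourth-order parabolic equation whose coefficients, $g_m\mathbf U$ and $\psi^2-\epsilon$, have uniformly bounded derivatives. Over unit time, the fundamental solution of such an equation and its derivatives are bounded by $C\exp(-|\mathbf r-\mathbf r'|^{4/3}/C)$ [15]. This gives the second part.

By Minkowski's inequality, Eq. (12) bounds $\nabla^n\psi$ by $\psi$ in each translation-invariant $L^p$ norm used below. In particular, $|\nabla^n\psi|\lesssim M$ and $\overline{|\nabla^n\psi|^6}\lesssim\overline{\psi^6}$.

**(b) Correlation length.** We now prove Theorem 1. Time derivatives average to zero in a state. Multiplying Eq. (1) by $\psi$ therefore gives
$$\epsilon J=\|v\|^2+\overline{\psi^4}.\tag{14}$$
Since $\overline{\psi^4}\ge J^2$ and $|k-1|\le|k^2-1|$,
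$$\xi_2^{-2}\le\langle(k-1)^2\rangle_k\le\langle(1-k^2)^2\rangle_k\le\epsilon-J .$$
This proves the outer inequalities of Eq. (5). It also shows that $q=\langle k\rangle_k$ lies in $[1-\sqrt{\epsilon_1},2]$.

Put $L_q=\nabla^2+q^2$, $u=L_q\psi$ and $\|f\|_\pm=\|(1-\nabla^2)^{\pm1/2}f\|$. Because $(k+q)^2\le5(1+k^2)$,
$$\|u\|_-^2\le5J\xi_2^{-2}.\tag{15}$$
Multiplying Eq. (10) by $\mathbf U$ gives
$$\sigma(\Omega+c^2\|\mathbf U\|^2)=-\overline{u\,\mathbf U\cdot\nabla\psi}=-\overline{v\,\mathbf U\cdot\nabla\psi}.$$
Since $\|\mathbf U\|_+^2=\Omega+\|\mathbf U\|^2$, we obtain
$$\|\mathbf U\|_+\lesssim M\|u\|_-,\qquad \|\mathbf U\|_+\lesssim\|v\nabla\psi\|.\tag{16}$$

The key step is to use the stationarity of the quantity $u\psi^3$:
$$0=3\,\overline{u\psi^2\phi}+\overline{\psi^3L_q\phi}.\tag{17}$$
We insert Eq. (1) in the last term. Integration by parts gives
$$\overline{u\psi^5}=q^2\,\overline{\psi^6}-5\,\overline{\psi^4|\nabla\psi|^2},$$
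so the cubic term of Eq. (1) contributes
$$-\overline{\psi^3L_q\psi^3}=9\,\overline{\psi^4|\nabla\psi|^2}-q^2\,\overline{\psi^6}=\tfrac45q^2\,\overline{\psi^6}-\tfrac95\,\overline{u\psi^5}.$$
The linear term contributes $\overline{u(\epsilon-L^2)\psi^3}$. Equation (17) thus becomes the exact identity
$$\tfrac45q^2\,\overline{\psi^6}=\overline{uH}+g_m\overline{(L_q\psi^3)\,\mathbf U\cdot\nabla\psi},\tag{18}$$
$$H=\tfrac95\psi^5+(L^2-\epsilon)\psi^3-3\psi^2\phi .$$

Express $\phi$ by Eq. (1). Every term of $H$, $\nabla H$ and $L_q\psi^3$ is then a bounded function times three factors of the form $\nabla^n\psi$. Hölder's inequality and Eq. (12) give
$$\|H\|_++\|L_q\psi^3\|\lesssim\|\psi^3\|.$$
By Eq. (16), the right side of Eq. (18) is $\lesssim\|u\|_-\|\psi^3\|$. As $q$ is bounded away from zero,
$$\|\psi^3\|\lesssim\|u\|_-\lesssim J^{1/2}\xi_2^{-1}.$$
Finally, Eq. (14) gives
$$J[\epsilon-\langle(1-k^2)^2\rangle_k]=\overline{\psi^4}\le J^{1/2}\|\psi^3\|\lesssim J\xi_2^{-1}.$$
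This proves Theorem 1. Equations (15) and (16) also give the first bound in Eq. (6). ∎

**(c) Local bounds near onset.** Put $\delta=\sqrt\epsilon$ and $\ell=1/\delta$. In steps (c)–(e) we take $\epsilon$ below a small fixed constant; the remaining range is treated at the end of (e).

For a given complete solution, let $\{f\}$ be the supremum of the $L^2$ norm of $f$ over all times and all disks of radius $\ell$. Let $[f]$ be the supremum of its space-time $L^2$ norm over cylinders of radius $\ell$ and duration $\ell^2$. In this step $M$ is the supremum of $|\psi|$ for that solution. We shall prove
$$\{v\}+\{\psi^2\}\lesssim\delta,\qquad M\lesssim\delta^{1/2}.\tag{19}$$

(i) *Two interpolation inequalities.* The Stein-Tomas theorem [16] states that $\int_{S^1}b(\mathbf n)e^{i\mathbf n\cdot\mathbf r}d\mathbf n$ has $L^6(\mathbb R^2)$ norm at most $C|b|_{L^2(S^1)}$. Suppose that the Fourier transform of $f$ is supported in $|1-k^2|\le h$.

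For $h\le1/2$, integrating over the radius gives $|f|_6\lesssim h^{1/2}|f|_2$, and hence $|f|_4\lesssim h^{3/8}|f|_2$. For $h>1/2$ the last bound follows from the Hausdorff-Young inequality. The support has area at most $2\pi h$, so also $|f|_\infty\lesssim h^{1/2}|f|_2$.

For general $f$, sum over dyadic shells starting from $h=|Lf|_2/|f|_2$. This gives
$$|f|_4\lesssim|f|_2^{5/8}|Lf|_2^{3/8},\qquad |f|_\infty\lesssim|f|_2^{1/2}|Lf|_2^{1/2}.\tag{20}$$
After multiplication by a cutoff, these hold with the left side on a disk of radius $\ell$ and the right side on the tripled disk, if $|Lf|_2$ is replaced by $|Lf|_2+\delta|f|_2$.

(ii) *Integrated bounds.* The kernel in Eq. (11) is integrable in space and time, so $[\mathbf U]\lesssim[T]\lesssim[\psi^2]$. Equation (13) with $\alpha=2\delta^2$ gives
$$\{\psi\}^2+[v]^2+[\psi^2]^2\lesssim1+\delta^2[\psi^2]^2.$$
For small $\delta$, therefore,
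$$\{\psi\}+[v]+[\psi^2]+[T]+[\mathbf U]\lesssim1.\tag{21}$$

(iii) *$M\to0$ uniformly as $\epsilon\to0$.* We adapt the argument of Ref. [11] to include mean flow. If the claim failed, translations and Eq. (12) would give a nonzero limit solving Eqs. (1) and (11) on the plane with $\epsilon=0$. By Eqs. (21) and (12), this limit and its derivatives are bounded in $L^2(\mathbb R^2)$, and $F(t)=\int(v^2/2+\psi^4/4)$ is integrable over all times. In particular, $\liminf_{t\to-\infty}F=0$.

Let $m(t)=\sup_{s\le t}|\psi(s)|_\infty$. We have
$$\dot F=-|\phi|_2^2-g_m\int\phi\,\mathbf U\cdot\nabla\psi\lesssim m^2|\mathbf U|_2^2 .$$
Equations (20) and (10) then give
$$m(t)^4\lesssim\sup_{s\le t}F(s)\lesssim m(t)^2\int_{-\infty}^t|\mathbf U|_2^2\,ds\lesssim m(t)^4\int_{-\infty}^t|v|_2^2\,ds .$$
So $m(t)=0$ for very negative $t$. By Eq. (12) the limit vanishes at all times, a contradiction.

(iv) *The rate.* Put $E=\delta+\{v\}+\{\psi^2\}$. Equations (20) and (21) give $M^2\lesssim E$. From Eq. (1),
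$$\frac d{dt}\int\rho\Big(\frac{v^2}2+\frac{\psi^4}4\Big)=\int\rho\phi(\epsilon\psi-\phi-g_m\mathbf U\cdot\nabla\psi)+\int\phi(2\nabla\rho\cdot\nabla v+v\nabla^2\rho).$$
By Eq. (21), every interval of length $\ell^2$ contains a time at which $\int\rho(v^2+\psi^4)\lesssim\delta^2$. Integrating from such a time and using Young's inequality, we get
$$E+[\phi]\lesssim\delta+M[\mathbf U]+\delta[Lv].$$
Equations (1) and (21) also give $[Lv]\lesssim\delta+[\phi]+M$. For small $\delta$ these combine to
$$[Lv]\lesssim\delta+M,\qquad E\lesssim\delta+M[\mathbf U].\tag{22}$$

To improve the bound on $\mathbf U$ in a disk of radius $\ell$, split $T=\chi T+(1-\chi)T$ in Eq. (11). Here $\chi=1$ on the doubled disk and $\chi=0$ outside the tripled disk.

- The first part has divergence $\chi v\nabla\psi+T\nabla\chi$. Since $e^{\sigma s\nabla^2}P$ is bounded on $L^2$, it contributes $\lesssim[v\nabla\psi]+\delta$ to the cylinder norm.
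- The second part is pointwise $\lesssim\ell^{-3}\{\psi\}^2$, so it contributes $\lesssim\delta$.

By Eqs. (20)–(22) and Hölder's inequality in time,
$$[v\nabla\psi]^2\lesssim\{\psi^2\}[v]^{5/4}([Lv]+\delta[v])^{3/4}\lesssim E(\delta+M)^{3/4}.$$
Using $M\lesssim E^{1/2}$ in Eq. (22), we find
$$E\lesssim\delta+E(\delta+M)^{3/8}.$$
By (iii) the last term can be absorbed. This proves Eq. (19), and with it $M\lesssim\epsilon^{1/4}$.

**(d) Vorticity current.** We return to averages in a state. On a disk of radius $\ell$, Eqs. (12) and (19) give $\int(\psi^2+|\nabla\psi|^2)f^2\lesssim\delta|f|_4^2$. Apply the local form of Eq. (20), and average over the center of the disk and over the state. If the spectrum of $f$ lies in $|1-k^2|\le h$ with $h\ge\delta$, the result is
$$\|f\psi\|+\|f\nabla\psi\|\lesssim\delta^{1/2}h^{3/8}\|f\|.\tag{23}$$

Let $h_j=2^{j+1}\delta^{4/5}$. Let $\psi_0$ be the Fourier projection of $\psi$ onto $|1-k^2|\le h_0$. For $j\ge1$, let $\psi_j$ be its projection onto $h_{j-1}<|1-k^2|\le h_j$. By Eqs. (14) and (16),
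$$\|v\|+\|\psi^2\|+\|\mathbf U\|\lesssim\delta J^{1/2}.$$
For $j\ge1$, multiply Eq. (1) by $\psi_j$. Since $(1-k^2)^2\ge4\epsilon$ on its spectrum,
$$\tfrac34\|L\psi_j\|^2\le\|\psi_j\psi\|\,\|\psi^2\|+g_m\|\psi_j\nabla\psi\|\,\|\mathbf U\|\lesssim\delta^{3/2}h_j^{3/8}J^{1/2}\|\psi_j\|.$$
As $\|\psi_j\|\le2\|L\psi_j\|/h_j$, we get $\|L\psi_j\|\lesssim\delta^{3/2}h_j^{-5/8}J^{1/2}$. Applying Eq. (23) to each $L\psi_j$ gives
$$\|v\nabla\psi\|\lesssim\Big(\delta^{3/2}h_0^{3/8}+\delta^2\sum_{j\ge1}h_j^{-1/4}\Big)J^{1/2}\lesssim\delta^{9/5}J^{1/2}.\tag{24}$$
With Eq. (16), this is the second bound in Eq. (6).

**(e) Correlation time.** Multiply Eq. (1) by $\phi$. Its right side is variational and averages to zero, which leaves
$$\|\phi\|^2=-g_m\overline{\mathbf U\cdot\phi\nabla\psi}.\tag{25}$$
The direct estimate $\|\phi\nabla\psi\|\lesssim M\|\phi\|$ is too weak. We show that $M$ can be replaced by $\delta$.

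Put $D^2=\|L\phi\|^2+3\|\psi\phi\|^2$. Differentiating Eq. (1) in time and multiplying by $\phi$ gives
$$D^2=\delta^2\|\phi\|^2-g_m\overline{\partial_t\mathbf U\cdot\phi\nabla\psi}.\tag{26}$$
Write $f=f_<+f_>$, using a smooth Fourier cutoff such that $f_<$ has $k\le3$ and $f_>$ has $k\ge2$.

The high-wavenumber part of $e^{s(\epsilon-L^2)}$ has a kernel with $L^1$ norm $\lesssim e^{-s}$. By Eqs. (11) and (12), the nonlinear terms of Eq. (1) and their derivatives are $\lesssim M^3$. Duhamel's formula gives $|\nabla^n\psi_>|\lesssim M^3\lesssim\delta$. Also $|v_<|\lesssim\{v\}\lesssim\delta$, so $|v|\lesssim\delta$ everywhere.

Now differentiate Eq. (10) in time and multiply by $\partial_t\mathbf U$. Using $\|\phi\|_+\lesssim\|\phi\|+D$, we get
$$\|\partial_t\mathbf U\|\lesssim\|(L\phi)\nabla\psi+v\nabla\phi\|\lesssim(M+\delta)D+\delta\|\phi\|.\tag{27}$$
Next, integration by parts gives
$$\|\phi\nabla\psi\|^2=\|\nabla(\psi\phi)\|^2+\overline{\psi^2\phi\nabla^2\phi}\le\|\nabla(\psi\phi)\|^2+MD^2 .$$
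Write $\psi\phi=\psi_<\phi_<+p$, where $p=\psi_<\phi_>+\psi_>\phi$. Since $\|\phi_>\|_+\lesssim\|L\phi\|$, we have $\|p\|_+\lesssim D+\delta\|\phi\|$. The product $\psi_<\phi_<$ has $k\le6$, so its gradient has norm at most $6(\|\psi\phi\|+\|p\|)$. Hence
$$\|\phi\nabla\psi\|\lesssim D+\delta\|\phi\|.\tag{28}$$

Insert Eqs. (27) and (28) in Eq. (26). Because $M+\delta$ is small, the term in $D^2$ on the right is absorbed, and $D\lesssim\delta\|\phi\|$. Thus $\|\phi\nabla\psi\|\lesssim\delta\|\phi\|$, and Eq. (25) yields
$$\|\partial_t\psi\|\lesssim\epsilon^{1/2}\|\mathbf U\|.\tag{29}$$
Together with Eqs. (15), (16) and (24), this proves Eq. (7) for small $\epsilon$.

When $\epsilon$ is bounded away from zero, Eq. (29) follows directly from Eqs. (25) and (12). All the claims of Theorem 2 then follow from Eqs. (5), (12), (15) and (16) by enlarging the constants. This proves Theorem 2. ∎

**(f) Steady solutions.** Take a cell of size $2\pi\times2\pi/\kappa$ with $\kappa^2=1+\eta$, and consider functions even in both $x$ and $y$. For a steady state,
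$$\mathbf U=-\sigma^{-1}(c^2-\nabla^2)^{-1}P(v\nabla\psi).$$
After rescaling $y$, the steady form of Eq. (1) is a map from $H^4$ to $L^2$ that is analytic in $(\psi,\epsilon,\eta)$. Its linearization at the origin has a two-dimensional kernel. Lyapunov-Schmidt reduction gives
$$\psi=a\cos x+b\cos\kappa y+w,\qquad |w|_{H^4}=O(r^3),\qquad r^2=a^2+b^2 .$$

Shifts by half a period reverse $a$ and $b$ separately. The reduced equations therefore take the form
$$a\,[\epsilon-\tfrac34a^2-\tfrac32b^2+G_1]=0,\qquad b\,[\epsilon-\eta^2-\tfrac32a^2-\tfrac34b^2+G_2]=0,$$
with $G_i$ analytic in $(a^2,b^2,\epsilon,\eta)$. Since $v=-\eta b\cos\kappa y+Lw$, the cubic part of the mean-flow term carries a factor $\eta$. Hence $G_i=O(|\eta|r^2+r^4)$.

Setting both brackets to zero, the implicit function theorem gives
$$a^2=\tfrac49(\epsilon-2\eta^2)+e_1,\qquad b^2=\tfrac49(\epsilon+\eta^2)+e_2,\tag{30}$$
with analytic remainders $e_i=O\big((|\eta|+\epsilon)(\epsilon+\eta^2)\big)$.

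Choose $\eta=\epsilon^\nu/2$ with $1/2\le\nu\le1$. Then $a^2\asymp b^2\asymp J\asymp M^2\asymp\epsilon$. The wavenumbers $1$ and $\kappa$ each carry a fraction of the power that is bounded below, so $\xi_2^{-2}\gtrsim\eta^2$. Conversely,
$$\xi_2^{-2}\le\|v\|^2/J\lesssim\eta^2+\epsilon^2\lesssim\eta^2 .$$
Thus $\xi_2\asymp\epsilon^{-\nu}$.

The right side of Eq. (2) equals $\eta\kappa ab\sin x\sin\kappa y+O(\epsilon^2)$ in $L^2$. For $\nu<1$ the first term dominates, so $\Omega\asymp\eta^2\epsilon^2\asymp\epsilon^{2+2\nu}$. This proves Theorem 3. ∎

## V. Discussion and Conclusion

The choice of scenario (A) over scenario (B) in Ref. [4] is now a theorem for the periodic GSH model, and it holds for all states. The results also bear on earlier findings in four ways.

(1) A finite $\xi_2$ at $\epsilon_T$ is not evidence of a first-order transition. By Theorem 1, $\xi_2$ is finite at *every* transition between convecting states with $\epsilon<1$. Equation (30) gives an explicit example. At fixed small $\eta$, a bimodal state branches continuously from rolls at $\epsilon_T\simeq2\eta^2$, with $a\propto(\epsilon-\epsilon_T)^{1/2}$, while $\xi_2$ stays finite. The case for a first-order roll-to-SDC transition must therefore rest on other evidence, such as hysteresis and bistability [4,8].

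(2) The length measured in Ref. [7] is the decay length of the autocorrelation in its slowest direction. It is infinite for ideal rolls, whose $\xi_2$ is finite. Theorem 1 does not restrict that length, and its divergence at $\epsilon_T$ would not conflict with the behavior of $\xi_2$ in Refs. [4,6].

(3) A non-mean-field correlation time is unavoidable in the model. Equation (25) shows that only the mean flow sustains time dependence. Near onset this flow is too weak to renew the pattern in a time $1/\epsilon$. This offers an explanation for the large exponent found in Ref. [6], although our proof concerns the model and not the Boussinesq equations.

(4) The SDC fits $\nu=0.72\pm0.05$ and $\lambda=3.0\pm0.1$ of Ref. [4] disagree with $\lambda=2+2\nu$, but they satisfy Eq. (8). The roll-branch value $\lambda\simeq2.46$ is below $14/5$, so it cannot be an asymptotic exponent in periodic cells of any size. These fits were made with sidewalls and over finite ranges of $\epsilon$, so the comparison is only indicative.

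Several questions remain open. We have not proved that SDC persists as a stationary state, nor determined the order of the transition. Rigid sidewalls are not covered. The constants are not evaluated, so a large but finite peak in $\xi_2$ is not excluded. We do not claim that $7/5$ and $14/5$ are optimal; Eq. (9) suggests that the best exponents may be $3/2$ and $3$.

In summary, for $\epsilon\le\epsilon_1<1$ the correlation length can diverge only where the convective current vanishes. When $J\sim\epsilon$, its possible exponents at onset are exactly those in $[1/2,1]$. The correlation time of every state is at least of order $\epsilon^{-7/5}$, whatever the size of the cell.
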